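\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\Cl{\mathcal C}
\def\lr{\leftrightarrow}
\def\lrp{\overset{\omega'}{\longleftrightarrow}}
\def\parto{\partial^{\text{out}}}
\def\ind{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A reflection inequality and point-to-point connection probabilities in critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in critical site percolation on $\Z^d$, $d\ge2$, any two points at distance $n$ are connected, inside a box of size of order $n$, with probability at least $n^{-(d-1)(d+2)/3}$ up to a logarithmic factor. This improves the exponent $d^2$ of van den Berg and Don. In three dimensions the exponent drops from $9$ to $10/3$.

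The main step is an inequality on general finite graphs. Reflecting the target of a connection towards its source, in a mirror with $h$ vertices, reduces the connection probability by a factor of at most $h^{1/3}$, again up to logarithms.
\end{abstract}

\section{Introduction and statement of the main results}

We study site percolation on $\Z^d$, $d\ge 2$, at its critical parameter $p_c$. Write $\|x\|=\max_i|x_i|$ and $\Lambda(n)=[-n,n]^d\cap\Z^d$. The event $\{x\lr y \text{ in } W\}$ means that $x$ and $y$ are joined by a path in $W$ whose vertices, endpoints included, are all open. Put
\[
\alpha=\frac{(d-1)(d+2)}{3},\qquad \beta=\frac{2(d-1)}3 .
\]

\begin{thm}\label{main}
For every $d\ge2$ there is a $c=c(d)>0$ such that, for all $x\in\Z^d\setminus\{0\}$,
\[
\P_{p_c}\bigl(0\lr x\text{ in }\Lambda(2d^2\|x\|)\bigr)\ \ge\ \frac{c}{\|x\|^{\alpha}\,(\log (2\|x\|))^{\beta}} .
\]
\end{thm}

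The interest of the theorem lies in intermediate dimensions, especially $3\le d\le 6$. In the plane, crossing arguments give better bounds. For bond percolation with $d\ge11$, the lace expansion shows that the connection probability has order $\|x\|^{2-d}$ \cite{Har08,FH17}, also inside a box \cite{CH20}.

Translating the theorem by $x$ and using $\|y-x\|\le 2n$ gives the form needed in applications.

\begin{cor}\label{cor}
There is a $c'=c'(d)>0$ such that, for all $n\ge1$ and $x,y\in\Lambda(n)$,
\[
\P_{p_c}\bigl(x\lr y\text{ in }\Lambda((4d^2+1)n)\bigr)\ \ge\ c'\,n^{-\alpha}(\log 2n)^{-\beta}.
\]
\end{cor}

Cerf \cite[Lemma 6.1]{C15} proved a bound of this kind with exponent $2d(d-1)$ and used it to estimate two-arm probabilities. The best bound for arbitrary pairs of points that we know of is the following.

\begin{thm}[van den Berg and Don \cite{BD20}]\label{old}
There is a $c=c(d)>0$ such that $\P_{p_c}(0\lr x\text{ in }\Lambda(4\|x\|))\ge c\|x\|^{-d^2}$ for all $x\ne0$.
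\end{thm}

The exponents compare as follows.
\[
\begin{array}{l|cccc}
d&3&4&5&6\\ \hline
\text{Cerf}&12&24&40&60\\
\text{van den Berg and Don}&9&16&25&36\\
\text{Theorem \ref{main}}&10/3&6&28/3&40/3
\end{array}
\]

We derive Theorem \ref{main} from an inequality that involves neither criticality nor the lattice. On a finite graph we write $\tau(a,b)=\P_p(a\lr b)$.

\begin{thm}[Reflection inequality]\label{refl}
Consider site percolation with parameter $p\in(0,1)$ on a finite connected graph. Let $\sigma$ be an automorphism, and let $H$ be a set of vertices each of which is fixed by $\sigma$. Suppose that every path from $v$ to $t$ meets $H$. Put $u=\sigma t$ and $L=\log(e/\tau(v,u))$. Then
\[
\tau(v,t)\ \le\ C\bigl(|H|^{1/3}L^{2/3}+L\bigr)\,\tau(v,u),
\]
where $C$ depends only on $p$.
\end{thm}

\noindent{\bf Remarks.}

(i) Our box is larger than that of Theorem \ref{old} by a factor depending on $d$. As pointed out in \cite{BD20}, such a factor is harmless in Cerf's application. We have not recomputed the resulting two-arm exponent.

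(ii) Hammersley's inequality (Lemma \ref{hamm} below) gives \emph{some} point at distance $n$ with connection probability at least $cn^{-(d-1)}$. The natural goal is this bound for \emph{every} point, and we do not reach it. The whole difference between $\alpha$ and $d-1$ comes from the factor in Theorem \ref{refl}. If that factor could be replaced by a constant, our proof would give $c\|x\|^{-(d-1)}$. We do not know whether it can. Bailey, Chatterjee and Hanson \cite{BCH} announce a polylogarithmic improvement of the Hammersley (or Simon--Lieb) bound for bond percolation. We have seen only their abstract, which does not say whether individual points are covered.

(iii) For the Ising model, the analogue of Theorem \ref{refl} holds with factor $1$; this is the Messager--Miracle-Sol\'e inequality \cite{MM77}. For percolation on general graphs, the statement with factor $1$ is a form of the bunkbed conjecture. That conjecture was disproved for bond percolation by Gladkov, Pak and Zimin \cite{GPZ25}.

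\subsection{Main ideas in the proof of Theorem \ref{main}}

The proofs in \cite{C15} and \cite{BD20} concatenate several connections by the Harris--FKG inequality, and pay the full price of each one. We use a single connection, of probability at least $cn^{-(d-1)}$, and move its endpoint to $x$ by $d-1$ reflections. Each mirror has $O(n^{d-1})$ vertices, so each reflection costs about $n^{(d-1)/3}$. The total exponent is $(d-1)+(d-1)^2/3=\alpha$.

To prove Theorem \ref{refl}, we distinguish two cases according to the number of vertices of $H$ in the cluster of $v$.

Suppose this number is at most $k$. We explore the cluster on the side of $v$, and join it to $t$ in an independent configuration. In that configuration $t$ can be replaced by $u$ for free, by symmetry. We then merge the two configurations one vertex at a time. A loss occurs only at vertices that are pivotal in both, and a martingale estimate bounds the total loss by a factor of about $\sqrt k$.

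Suppose the number exceeds $k$. A three-point inequality then shows that many vertices of $H$ are well connected to both $v$ and $t$, and hence to $u$. Gluing at these vertices loses a factor of about $|H|/k$. The two losses balance at $k=|H|^{2/3}$.

Several ingredients are borrowed. The three-point inequality is due to Gladkov \cite{G24} for bond percolation. Mixing two configurations along an exploration is the technique of \cite{GZ24,G24}. Bounding the number of pivotal vertices by the fluctuations of an exploration goes back to Aizenman, Kesten and Newman \cite{AKN87}; see also \cite{DM23}. The random marking in Section \ref{sec-refl} is the ghost field of \cite{AB87}. The case $k=1$ of Lemma \ref{glue} is a relative of the Kozma--Nitzan gluing inequality \cite{KN24}, which was proved in 2026 (see \cite{J26} and its references). We do not use that inequality.

\section{Proof of Theorem \ref{main}}

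\subsection{Preliminaries}

For $\Gamma\subset\Z^d$, let $\parto\Gamma$ be the set of vertices outside $\Gamma$ that have a neighbour in $\Gamma$. We use the following classical fact.

\begin{lem}[Hammersley \cite{H57}, Duminil-Copin and Tassion \cite{DT16}]\label{hamm}
If $\Gamma\subset\Z^d$ is finite and connected and contains $0$, then
\[
\sum_{y\in\parto\Gamma}\P_{p_c}\bigl(0\lr y\text{ in }\Gamma\cup\{y\}\bigm| 0\text{ is open}\bigr)\ge1 .
\]
\end{lem}

From here until the end of Section \ref{sec-refl} we work on a finite graph with vertex set $V$. The parameter $p\in(0,1)$ is fixed, and constants $C,C_1,C_2$ depend only on $p$. We write $\Cl(v)$ for the open cluster of $v$, which is empty if $v$ is closed. For a fixed $W\subset V$ we put $\tau_W(a,b)=\P(a\lr b\text{ in }W)$.

The next lemma is the site version of \cite[Theorem 1.1]{G24}. The proof follows Gladkov's, with a telescoping sum in place of his decision-tree BK inequality.

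\begin{lem}\label{three}
For any vertices $v,y,t$,
\[
\P(v\lr y,\ v\lr t)^2\le \frac8p\,\tau(v,y)\,\tau(v,t)\,\tau(y,t).
\]
\end{lem}

\begin{proof}
Since $\tau(a,a)=p$, we may assume that the three vertices are distinct. Run a depth-first search from $v$, as follows. Query $v$, and put it on a stack if it is open. If the top of the stack has an unqueried neighbour, query the first such neighbour in a fixed order, and push it if it is open. Otherwise remove the top. Stop when $y$ or $t$ is queried, or when the stack is empty. At all times the stack is an open path starting at $v$, and
\begin{equation}\label{dfs}
\text{an open queried vertex with an unqueried neighbour is on the stack.}
\end{equation}

Let $R_y$ be the event that the search stops at $y$ and $y$ is open. Define $R_t$ in the same way. If $v\lr y$ and $v\lr t$, then one of these events occurs. By symmetry it suffices to prove
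\begin{equation}\label{half}
\P(R_y,\ v\lr t)^2\le\frac2p\,\tau(v,y)\,\tau(v,t)\,\tau(y,t).
\end{equation}

On $R_y$, let $x_0=v,\dots,x_\ell=y$ be the final stack, and let $W\ni t$ be the final set of unqueried vertices. Let $I$ be the largest $i$ such that $x_i$ has a neighbour connected to $t$ in $W$. By \eqref{dfs}, $I$ exists if and only if $v\lr t$. Let $\mu_i$ be the conditional probability of $\{I=i\}$ given the search, and put $g=\sum_i\mu_i$. By Cauchy--Schwarz,
\begin{equation}\label{cs}
\P(R_y,\ v\lr t)^2=\E[g;R_y]^2\le\tau(v,y)\,\E[g^2;R_y].
\end{equation}

Let $\F_s$ be generated by the first $s$ queries, and let $W_s$ be the set of vertices not among them. Then $W_{s+1}$ is $\F_s$-measurable. Let $E_s$ be the event that $y\lr t$ in $W_s$ but not in $W_{s+1}$. We have
\[
\P(E_s\mid\F_s)=\tau_{W_s}(y,t)-\tau_{W_{s+1}}(y,t),
\]
and these terms sum to at most $\tau(y,t)$. Hence, with $h_s=\P(v\lr t\mid\F_s)$,
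\begin{equation}\label{tele}
\sum_s\E[h_s\ind_{E_s}]=\E\Bigl[\ind_{\{v\lr t\}}\sum_s\P(E_s\mid\F_s)\Bigr]\le\tau(v,t)\,\tau(y,t).
\end{equation}

Suppose that $R_y\cap\{I=i\}$ occurs, and that $x_i$ was query number $s+1$. Then $y\lr t$ in $W_s$, through $x_i,\dots,x_\ell$. By \eqref{dfs}, an open path from $t$ to $y$ in $W_{s+1}$ would first leave $W$ at some $x_j$ with $j>i$, which contradicts $I=i$. So $E_s$ occurs.

Moreover, after $s$ queries the vertices $x_0,\dots,x_{i-1}$ are known to be open, while those of $W\cup\{x_i\}$ are unqueried. Therefore $h_s\ge p(\mu_0+\dots+\mu_i)$. It follows that the left side of \eqref{tele} is at least
\[
p\,\E\Bigl[\sum_{j\le i}\mu_j\mu_i;\,R_y\Bigr]\ge\frac p2\,\E[g^2;R_y].
\]
Together with \eqref{cs}, this gives \eqref{half}.
\end{proof}

\subsection{Gluing two independent configurations}

Let $\omega$ and $\omega'$ be independent percolation configurations. Connections refer to $\omega$ unless we indicate otherwise.

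\begin{lem}\label{glue}
Let $v\in V_0\subset V$ and $B\subset V_0$, and put
\[
K=\{y\in B:\ v\lr y\text{ in }V_0\}.
\]
Let $u\in V$ satisfy $\tau(v,u)>0$, and put $L=\log(e/\tau(v,u))$. Then for every $k\ge1$,
\[
\P\bigl(u\lrp K,\ |K|\le k\bigr)\le C\sqrt{(k+L)L}\;\tau(v,u).
\]
\end{lem}

\begin{proof}
Explore the cluster of $v$ in $V_0$, in the configuration $\omega$. Query $z_1=v$ first. As long as some unqueried vertex of $V_0$ is adjacent to an open queried vertex, query the first such vertex in a fixed order. Let $z_1,\dots,z_N$ be the queried vertices. Put $Q_s=\{z_1,\dots,z_s\}$, and let $\F_s$ be generated by the first $s$ queries. The set $K$ is $\F_N$-measurable and is contained in $Q_N$.

For $s<N$ write $z=z_{s+1}$, which is $\F_s$-measurable. Let $K^0\subset K^1$ be the values of $K$ when $\omega(z)$ is set to $0$ and to $1$ respectively. Define
\[
\pi_s=\P(K^0\ne K^1\mid\F_s).
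\]

\medskip\noindent\emph{Step 1: if $K$ is small, then so is $\sum_s\pi_s^2$.}
We claim that, with $\kappa=p(1-p)/32$,
\begin{equation}\label{tilt}
\E\exp\Bigl(-\tfrac12|K|+\kappa\sum_{s<N}\pi_s^2\Bigr)\le1 .
\end{equation}

Condition on $\F_s$, where $s<N$. Let $D$ be the cluster of $v$ in $V_0$ when $z$ is closed. Let $\bar D$ consist of $D$, its neighbours in $V_0$, and $v$. Then $Q_s\cup\{z\}\subset\bar D$.

We have $K^0\ne K^1$ exactly when there is a path in $V_0$ from $z$ to $B$, possibly of length zero, whose vertices other than $z$ are open and lie outside $\bar D$. Given $D$, the states outside $\bar D$ still have their original law. So the conditional probability of this event given $D$ is a decreasing function of $D$. The quantity $e^{-|K^0|}=e^{-|D\cap B|}$ is also decreasing in $D$, and $D$ is increasing in the unqueried states. By the Harris--FKG inequality,
\[
\E\bigl[e^{-|K^0|}\ind_{\{K^0\ne K^1\}}\bigm|\F_s\bigr]\ge\pi_s\,\E\bigl[e^{-|K^0|}\bigm|\F_s\bigr].
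\]

Write $Z_s=\E[e^{-|K|}\mid\F_s]$, and $Z^i=\E[e^{-|K^i|}\mid\F_s]$ for $i=0,1$. Thus $Z_{s+1}=Z^{\omega(z)}$ and $Z^0\ge Z_s$. The last display gives $Z^0-Z^1\ge(1-e^{-1})\pi_sZ^0$. Hence $\sqrt{Z^0}-\sqrt{Z^1}\ge\frac14\pi_s\sqrt{Z^0}$, and
\[
\E\bigl[\sqrt{Z_{s+1}}\bigm|\F_s\bigr]^2=Z_s-p(1-p)\bigl(\sqrt{Z^0}-\sqrt{Z^1}\bigr)^2\le Z_s\,e^{-2\kappa\pi_s^2}.
\]
So $\sqrt{Z_s}\exp(\kappa\sum_{r<s}\pi_r^2)$ is a supermartingale. Since $Z_0\le1$ and $Z_N=e^{-|K|}$, this proves \eqref{tilt}.

Put $m=(k/2+L)/\kappa$. Let $T\ge1$ be the first $s$ for which $s=N$ or $\sum_{r<s}\pi_r^2\ge m$. By \eqref{tilt} and Markov's inequality,
\begin{equation}\label{early}
\P(T<N,\ |K|\le k)\le e^{k/2-\kappa m}=e^{-L}\le\tau(v,u).
\end{equation}

\medskip\noindent\emph{Step 2: merging the configurations.}
Let $\omega^s$ agree with $\omega$ on $Q_s$ and with $\omega'$ elsewhere. Let $F_s$ be the event that $u$ is connected to $K\cup\{v\}$ in $\omega^s$. Here $K$ is always computed from $\omega$.

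Fix $\F_s$ with $s<N$, and fix both configurations off $z$. For $a,b\in\{0,1\}$, let $f(a,b)$ be the indicator that $u$ is connected to $K^a\cup\{v\}$ in $\omega^s$, after the state of $z$ there is set to $b$. Then
\[
\ind_{F_s}=f(\omega(z),\omega'(z)),\qquad \ind_{F_{s+1}}=f(\omega(z),\omega(z)).
\]
Averaging over $\omega(z)$ and $\omega'(z)$, the difference $\ind_{F_s}-\ind_{F_{s+1}}$ has mean
\[
p(1-p)\bigl[f(1,0)+f(0,1)-f(0,0)-f(1,1)\bigr].
\]

The function $f$ is increasing in both arguments. So the bracket is at most $1$, and it is positive only if $f(0,0)=0$ and $f(1,0)=f(0,1)=1$. In that case $K^0\ne K^1$. In that case $z$ is also pivotal for $\{u\lr v\}$ in $\omega^s$. Indeed, if $z$ is closed then $u$ is not connected to $v$. If $z$ is open then $u$ is connected to $z$, and $z$ is connected to $v$ through queried vertices.

Given $\F_s$, the first of these two events depends only on $\omega$ and the second only on $\omega'$. Also, $\omega^s$ and $\omega$ have the same conditional law. With $A=\{u\lr v\}$, we obtain
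\begin{align*}
\P(F_s\mid\F_s)-\P(F_{s+1}\mid\F_s)&\le p(1-p)\,\pi_s\,\P(z\text{ is pivotal for }A\mid\F_s)\\
&=\E\bigl[\pi_s(\omega(z)-p)\ind_A\bigm|\F_s\bigr].
\end{align*}
Since $\{s<T\}\in\F_s$, summing over $s<T$ gives
\begin{equation}\label{interp}
\P(F_0)-\P(F_T)\le\E[M\ind_A],\qquad M=\sum_{s<T}\pi_s\bigl(\omega(z_{s+1})-p\bigr).
\end{equation}

Let $F'$ be the event that $u$ is joined to $K$ by an $\omega'$-open path avoiding $Q_T$. Then $F'\subset F_0\cap\{T<N\}$, because $K\subset Q_N$. An $\omega^T$-open path that meets $Q_T$ is connected to $v$ in $\omega^T$. As $\omega^T$ is itself a percolation configuration, it follows that $\P(F_T)\le\P(F')+\tau(v,u)$. By \eqref{interp},
\begin{equation}\label{late}
\P(F_0,\ T=N)\le\P(F_0)-\P(F')\le\tau(v,u)\bigl(1+\E[M\mid A]\bigr).
\end{equation}

\medskip\noindent\emph{Step 3: the fluctuation bound.}
We have $\sum_{s<T}\pi_s^2\le m+1$. Hoeffding's lemma, applied to each increment of $M$, gives $\E e^{\lambda M}\le e^{\lambda^2(m+1)/8}$ for all $\lambda>0$. By Jensen's inequality,
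\[
\lambda\,\E[M\mid A]\le\log\frac{\E e^{\lambda M}}{\P(A)}\le\frac{\lambda^2(m+1)}8+L .
\]
Optimizing over $\lambda$ gives $\E[M\mid A]\le\sqrt{(m+1)L/2}$. Since $\{u\lrp K\}\subset F_0$, the lemma follows from \eqref{early} and \eqref{late}.
\end{proof}

\subsection{The reflection inequality}\label{sec-refl}

We keep the notation of Theorem \ref{refl}. If $v\in H$ or $t\in H$, then $\tau(v,t)=\tau(v,u)$, so we assume that $v,t\notin H$. Write
\[
X=\tau(v,u),\qquad Y=\tau(v,t),\qquad \xi=|\Cl(v)\cap H| .
\]
The automorphism is used only through the identity
\begin{equation}\label{sym}
\P(t\lr S)=\P(u\lr S)\qquad\text{for every }S\subset H .
\end{equation}

\begin{lem}\label{small}
For every integer $k\ge1$, we have $\P(v\lr t,\ \xi\le k)\le C_1\sqrt{(k+L)L}\;X$.
\end{lem}

\begin{proof}
Let $V_0$ be the union of $H$ and the component of $v$ in the graph with $H$ removed. Then $t\notin V_0$. Take $B=H$, and let $K$ and $Q_N$ be as in Lemma \ref{glue} and its proof. Note that $|K|\le\xi$.

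Suppose there is an open path from $v$ to $t$, and let $y$ be its last vertex in $Q_N$. Since $y$ is open, all its neighbours in $V_0$ were queried. The next vertex of the path is therefore outside $V_0$. This forces $y\in H$, and so $y\in K$. Hence $t$ is connected in $V\setminus Q_N$ to a neighbour of $K$.

Given $\F_N$, this last event has the same probability in $\omega'$ as in $\omega$. If it occurs in $\omega'$, then $t\lrp K$ with conditional probability at least $p$, since one more open vertex, in $K\subset Q_N$, suffices. By \eqref{sym},
\[
\P(v\lr t\mid\F_N)\le p^{-1}\,\P(t\lrp K\mid\F_N)=p^{-1}\,\P(u\lrp K\mid\F_N).
\]
Integrate over $\{|K|\le k\}$ and apply Lemma \ref{glue}.
\end{proof}

\begin{lem}\label{large}
For every integer $k\ge1$, we have $\P(v\lr t,\ \xi>k)\le C_2\sqrt{|H|LXY/k}$.
\end{lem}

\begin{proof}
Fix an integer $m\ge2$, and put $q=1-1/m$. Let $B$ be a random subset of $H$ containing each vertex independently with probability $1/m$, independently of $\omega$ and $\omega'$. For $y\in H$ define
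\[
\rho(y)=\P\bigl(v\lr y,\ \Cl(v)\cap B=\emptyset\bigr)=\E\bigl[q^{\xi};\,v\lr y\bigr].
\]
Note that
\[
\P(\Cl(v)\cap B=\{y\})=\tfrac1m\,\E\bigl[q^{\xi-1};\,v\lr y\bigr]\ge\rho(y)/m .
\]
For each value of $B$, apply Lemma \ref{glue} with $V_0=V$ and $k=1$. Averaging over $B$ gives
\begin{equation}\label{one}
\sum_{y\in H}\rho(y)\,\tau(y,u)\le m\sum_{y\in H}\P\bigl(\Cl(v)\cap B=\{y\}\bigr)\tau(y,u)\le CmLX .
\end{equation}

Now reveal $B$ and the open clusters of its vertices. Let $U$ be the set obtained from $V$ by removing $B$, these clusters, and their neighbours. Given what has been revealed, the configuration on $U$ is percolation with parameter $p$. If $v$ is open, then $\Cl(v)$ avoids $B$ exactly when $v\in U$, and in that case $\Cl(v)\subset U$. In particular $\rho(y)=\E[\tau_U(v,y)]$.

Apply Lemma \ref{three} to the subgraph induced on $U$. Using $\tau_U\le\tau$, Jensen's inequality and \eqref{sym}, we get
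\begin{align*}
\E\bigl[q^\xi;\,v\lr y,\ v\lr t\bigr]
&\le\E\sqrt{\tfrac8p\,\tau_U(v,y)\,\tau_U(v,t)\,\tau_U(y,t)}\\
&\le\sqrt{\tfrac8p\,Y\rho(y)\,\tau(y,u)} .
\end{align*}
Sum over $y\in H$. By Cauchy--Schwarz and \eqref{one},
\[
\E\bigl[\xi q^\xi;\,v\lr t\bigr]\le C\sqrt{m|H|LXY}.
\]

If $m/2<\xi\le m$, then $\xi q^\xi\ge m/8$, because $q^m\ge1/4$. Therefore
\[
\P(v\lr t,\ m/2<\xi\le m)\le 8C\sqrt{|H|LXY/m}.
\]
Summing over $m=2k,4k,8k,\dots$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refl}]
Add the bounds of Lemmas \ref{small} and \ref{large}, and use $ab\le(a^2+b^2)/2$:
\[
Y\le C_1\sqrt{(k+L)L}\;X+\frac{C_2^2|H|L}{2k}\,X+\frac Y2 .
\]
The choice $k=\lceil|H|^{2/3}L^{1/3}\rceil$ gives $Y\le C(|H|^{1/3}L^{2/3}+L)X$.
\end{proof}

\subsection{Reaching a given point by $d-1$ reflections}

We return to $\Z^d$ with $p=p_c$. From now on constants depend only on $d$. Put
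\[
\tau_R(y)=\P_{p_c}(0\lr y\text{ in }\Lambda(R)).
\]
This quantity is invariant under permutations and sign changes of the coordinates of $y$. For $1\le j\le d$, let $S_j(y)$ be the sum of the $j$ largest of the numbers $|y_1|,\dots,|y_d|$.

\begin{lem}\label{start}
Let $\|x\|=n\ge1$. There is a $y\in\Lambda(dn)$ such that
\begin{enumerate}
\item[(a)] $S_j(y)\ge S_j(x)$ for all $j$, with equality for at least one $j$;
\item[(b)] $\tau_{dn}(y)\ge c\,n^{-(d-1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let
\[
\Gamma=\{y\in\Z^d:\ S_j(y)<S_j(x)\text{ for some }j\}.
\]
This set contains $0$ and is contained in $\Lambda(dn-1)$. It is connected, because moving a coordinate towards $0$ increases none of the $S_j$.

Each $S_j$ changes by at most $1$ along an edge, so every $y\in\parto\Gamma$ satisfies (a). In particular, such a $y$ solves one of the equations $\sum_i\epsilon_iy_i=S_j(x)$, where $\epsilon\in\{-1,0,1\}^d$ has exactly $j\ge1$ nonzero entries. Hence $|\parto\Gamma|\le3^d(2dn+1)^{d-1}$. By Lemma \ref{hamm}, some $y\in\parto\Gamma$ satisfies (b).
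\end{proof}

\begin{defn}
A \emph{move} is either of the following operations on a vector $y$ of nonnegative integers.
\begin{enumerate}
\item[(A)] Replace one coordinate by a smaller nonnegative integer.
\item[(B)] Replace two coordinates $y_i,y_l$ by $y_i-a,\ y_l+a$, where $a$ is an integer with $0<a<y_i-y_l$.
\end{enumerate}
\end{defn}

A move does not increase $\|y\|$. The next lemma is a variant of the transfer argument for majorization in \cite{HLP}.

\begin{lem}\label{moves}
Suppose that $x,y\in\Z^d$ have nonnegative coordinates and satisfy condition (a) of Lemma \ref{start}. Then at most $d-1$ moves turn $y$ into a permutation of $x$.
\end{lem}

\begin{proof}
We first prove a claim about nonincreasing, nonnegative integer vectors $x,y$ of any length $m\ge1$, with $S_j(y)\ge S_j(x)$ for all $j\le m$. The claim is that $m$ moves suffice, and that $m-1$ moves suffice if $S_m(y)=S_m(x)$. We use induction on $m$.

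Suppose that $y_m\ge x_1$, which is always the case when $m=1$. Then at most $m$ moves of type (A) suffice. If the total sums are equal, then $y=x$ and no move is needed.

Otherwise choose $i$ with $y_i\ge x_1>y_{i+1}$. At most one move of type (B) replaces $(y_i,y_{i+1})$ by $(x_1,\ y_i+y_{i+1}-x_1)$. Set aside the coordinate equal to $x_1$. The remaining vector
\[
y'=(y_1,\dots,y_{i-1},\ y_i+y_{i+1}-x_1,\ y_{i+2},\dots,y_m)
\]
is nonincreasing. Put $x'=(x_2,\dots,x_m)$. For $j<i$ we have $S_j(y')\ge jx_1\ge S_j(x')$. For $j\ge i$ we have $S_j(y')=S_{j+1}(y)-x_1\ge S_j(x')$. Equality of the total sums is preserved. The induction hypothesis, applied to $x'$ and $y'$, proves the claim.

To prove the lemma, sort $x$ and $y$, and choose $j$ with $S_j(y)=S_j(x)$. The claim applies to the first $j$ coordinates, which need at most $j-1$ moves. It also applies to the last $d-j$ coordinates, which need at most $d-j$ moves.
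\end{proof}

\begin{lem}\label{cost}
For every $c_1>0$ there is a $c_2=c_2(c_1,d)>0$ with the following property. Let $n\ge1$, let $R$ be an integer with $dn\le R\le2d^2n$, and let $y'$ be obtained from $y\in[0,dn]^d\cap\Z^d$ by one move. If $\tau_R(y)\ge c_1n^{-d^2}$, then
\[
\tau_{R+2dn}(y')\ge c_2\,n^{-(d-1)/3}(\log2n)^{-2/3}\,\tau_R(y).
\]
\end{lem}

\begin{proof}
Consider a move of type (A) that replaces $y_i$ by $b$. By the Harris--FKG inequality, decreasing $y_i$ by one costs at most a factor $p_c$. So we may assume that $y_i-b$ is even and positive. Put $h=(y_i+b)/2$, and let $\sigma$ be the reflection $z_i\mapsto2h-z_i$ in the hyperplane $\{z_i=h\}$.

For a move of type (B), put $h=y_i-y_l-a$. Let $\sigma$ be the reflection $(z_i,z_l)\mapsto(z_l+h,\ z_i-h)$ in the hyperplane $\{z_i-z_l=h\}$.

In both cases $\sigma$ is an involutive automorphism of $\Z^d$, with $\sigma y=y'$ and $\|\sigma0\|\le2dn$. The linear form defining the hyperplane changes by at most $1$ along an edge. It is less than $h$ at $0$ and greater than $h$ at $y$. So every path from $0$ to $y$ meets the hyperplane.

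Apply Theorem \ref{refl} to the connected graph induced on
\[
V=\Lambda(R)\cup\sigma\Lambda(R)\subset\Lambda(R+2dn),
\]
with $v=0$, $t=y$, and $H$ the part of the hyperplane in $V$. Then $|H|\le Cn^{d-1}$. Put $X=\tau_V(0,y')$, so that $X\le\tau_{R+2dn}(y')$, and put $L=\log(e/X)$. We obtain
\begin{equation}\label{app}
\tau_R(y)\le C\bigl(n^{(d-1)/3}L^{2/3}+L\bigr)X .
\end{equation}

Since $L\le2\sqrt{e/X}$, the right side of \eqref{app} is at most $Cn^{(d-1)/3}\sqrt X$. The assumption on $\tau_R(y)$ therefore gives $L\le C'\log2n$, with $C'=C'(c_1,d)$. Substituting this bound in \eqref{app} proves the lemma.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

Let $n=\|x\|$, and let $y$ be the point given by Lemma \ref{start}. By symmetry we may assume that $x$ and $y$ have nonnegative coordinates. By Lemma \ref{moves}, there are points $y=y^{(0)},y^{(1)},\dots,y^{(r)}$ in $[0,dn]^d$, with $r\le d-1$, such that each is obtained from the previous one by a move and $y^{(r)}$ is a permutation of $x$.

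We claim that, for $0\le i\le r$,
\[
\tau_{(2i+1)dn}\bigl(y^{(i)}\bigr)\ge c\,n^{-(d-1)-i(d-1)/3}(\log2n)^{-2i/3}.
\]
For $i=0$ this is Lemma \ref{start}(b). Since $\alpha<d^2$, each of these bounds is at least a constant times $n^{-d^2}$. Hence Lemma \ref{cost} applies at every step and gives the claim by induction.

Take $i=r\le d-1$. Then $(2r+1)dn\le2d^2n$, and we conclude that
\[
\P_{p_c}\bigl(0\lr x\text{ in }\Lambda(2d^2n)\bigr)\ge c\,n^{-(d-1)-(d-1)^2/3}(\log2n)^{-2(d-1)/3}=c\,n^{-\alpha}(\log 2n)^{-\beta}.
\]
This proves Theorem \ref{main}. \qed

\end{document}
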